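# Lagrange's theorem fails for finite Bol loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite Bol loop with a subloop whose order does not divide the order of the loop. It follows that there is also a finite simple Bol loop with this property. The proof rests on a general method for building Bol loops from normal sets of involutions in finite groups. It uses neither the classification of finite simple groups nor a computer.

## 1. Introduction

A *loop* is a set with a binary operation and an identity element in which all left and right translations are bijective. It is a (right) *Bol loop* if it satisfies $((xy)z)y=x((yz)y)$. Groups, Moufang loops and Bruck loops are Bol loops.

A basic question is whether the order of a subloop $Y$ of a finite Bol loop $X$ must divide $|X|$; see [CKRV, KPV]. The answer is known to be positive in the following cases.

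* $Y$ is cyclic (Robinson [R]), or $X$ is soluble (Bruck [B, Lemma V.2.1]).
* $|X|$ is odd (Foguel, Kinyon and Phillips [FKP], building on Glauberman [G]).
* $X$ is a Moufang loop (Grishkov and Zavarnitsine [GZ]; Gagola and Hall [GH]).
* $X$ is a Bruck loop (Baumeister and Stein [BS]). This is a principal application of Stein's theorem on passive simple groups [S], together with [A, AKP, BSS].
* $Y$ is one of certain small loops (Kinyon, Pula and Vojtěchovský [KPV]).

To my knowledge the general case has remained open. We show that the answer is negative.

**Theorem A.** *There is a finite Bol loop $X$ with a subloop $Y$ such that $|X|/|Y|=2^k/3$ for some positive integer $k$. In particular, $|Y|$ does not divide $|X|$.*

**Corollary B.**

1. *For every $n$ there are finite Bol loops $Y\le X$ such that the 3-part of $|Y|$ is $3^n$ times the 3-part of $|X|$.*
2. *There is a finite simple Bol loop with a subloop whose order does not divide the order of the loop.*

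Part 1 follows by taking direct powers. Part 2 follows from [CKRV, Corollary 2]: if Lagrange's theorem holds for the finite simple loops in a variety, then it holds for all finite loops in that variety.

**Outline.** A Bol loop arises from a normal set of involutions in which each edge of a complete bipartite graph is reversed by exactly one involution. We study more general *resolvable* sets, in which an involution is singled out in several stages.

* Section 3 compresses these stages into one, and so produces Bol loops.
* Section 4 enlarges a normal set of involutions, after passing to a cover, to a resolvable set. The odd part of the size needed depends only on the subsets in which all products have odd order.
* Section 5 constructs a resolvable set whose size has a larger 3-part than those subsets require. Enlarging it lowers the 3-part.
* Section 6 turns this inclusion of sets into an inclusion of loops.

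The loops obtained are very large, and we make no attempt to minimize them.

**Sources of ideas.** The description of Bol loops by normal sets of involutions is standard; see [A, BSS]. Our basic building block consists of the identity and the fixed-point-free involutions of a projective line. This configuration appears in [A, S] when $q-1$ is a power of 2, and in the simple loops of [N] for $q=5$. We use it for $q\equiv3\pmod 4$. Lemma 3.1 was suggested by the garden-hose model of communication complexity [BFSS], although we use no result about that model.

## 2. Boards and resolvable systems

All groups and sets are finite, and groups act on the right.

A *system* is a pair $(G,K)$, where $K$ is a nonempty normal subset of the group $G$ and $t^2=1$ for all $t\in K$. We allow $1\in K$. For an object $e$ acted on by $G$, write $G_e$ for its stabilizer (setwise, if $e$ is a set), and put $K_e=K\cap G_e$. For points $x,y$ of a $G$-set, put
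$$K_{xy}=\{t\in K: x^t=y\}.$$
This is a normal subset of $G_{\{x,y\}}$.

A *board* for $(G,K)$ is a $G$-set with an invariant partition into nonempty *blocks*, such that all elements of $K$ induce the same fixed-point-free permutation of the blocks. The blocks thus come in pairs.

The *size* $n$ of the board is the product of the cardinalities of the blocks, taking one block from each pair. A *position* is a subset containing exactly one point of each block. There are $n^2$ positions, and each $t\in K$ fixes $n$ of them. The board is *uniform* if $|K_e|$ is the same for all positions $e$. In that case $|K_e|=|K|/n$.

A system is *graded* if it comes with a homomorphism $\varepsilon:G\to\{\pm\}$ that is negative on $K$. A board for a graded system is *oriented* if it has just two blocks $\Delta^+,\Delta^-$, and $g$ interchanges them exactly when $\varepsilon(g)$ is negative. Its positions are called *edges*. It is *sharp* if $|K_e|=1$ for every edge $e$.

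A subset $\Delta_0$ of an oriented board is *closed* if it meets both blocks, and every $t\in K$ that fixes an edge contained in $\Delta_0$ leaves $\Delta_0$ invariant.

**Lemma 2.1.** *Let $\Omega$ be a sharp oriented board and $\Omega_0$ a closed subset. Then there is a Bol loop of order $|\Omega|/2$ with a subloop of order $|\Omega_0|/2$.*

*Proof.* Choose $t_0\in K$ fixing an edge in $\Omega_0$, and choose $o\in\Omega_0\cap\Omega^+$. The set $t_0K$ contains $1$ and is sharply transitive on $\Omega^+$. Let $\rho_y$ be its element taking $o$ to $y$. Then $x\circ y=x^{\rho_y}$ defines a loop on $\Omega^+$ with identity $o$.

For $s,t\in K$ we have $(t_0s)(t_0t)(t_0s)=t_0\cdot t^{t_0s}\in t_0K$. Hence $\rho_y\rho_z\rho_y=\rho_{(y\circ z)\circ y}$, which is the Bol identity.

Let $y\in\Omega_0\cap\Omega^+$ and write $\rho_y=t_0t$. Then $t$ fixes the edge $\{y,o^{t_0}\}\subseteq\Omega_0$, so $\rho_y$ preserves $\Omega_0$. Thus the finite set $\Omega_0\cap\Omega^+$ is closed under $\circ$ and is a subloop. It is half of $\Omega_0$, because $t_0$ preserves $\Omega_0$. ∎

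**Definition 2.2.** *Resolvable* systems are defined inductively. A system $(G,K)$ is resolvable if $|K|=1$, or if one of the following holds.

* **(a)** $G$ acts on a nonempty set $\Gamma$, the sets $K_{xy}$ for $x,y\in\Gamma$ all have the same cardinality, and each $(G_{\{x,y\}},K_{xy})$ is resolvable.
* **(b)** There is a uniform board such that $(G_e,K_e)$ is resolvable for each position $e$.

The *height* of a resolvable system is the least depth of such a derivation. We call $K$ itself resolvable when the group is clear.

A nonempty subset $O$ of a group is an *odd set* if, for all $s,t\in O$, we have $t^2=1$, $s^t\in O$, and $st$ has odd order. The dihedral group $\langle s,t\rangle$ shows that $s$ and $t$ are conjugate by an element of $O$. In particular, $O$ is a conjugacy class of $\langle O\rangle$. Also $|O|$ is odd, since $t$ commutes with no other element of $O$. Note that a nonempty set $K_{xy}$ is an odd set as soon as all products of two of its elements have odd order.

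We use the following standard systems $E_n$.

* For odd $n$, let $E_n$ be the set of maps $x\mapsto a-x$ of $\mathbb Z/n$, inside the group they generate. It is an odd set.
* For $n$ a power of 2, let $E_n$ be the whole elementary abelian group of order $n$.

In both cases $E_n$ is sharply transitive on $n$ points, so it is resolvable by (a).

Products of systems are formed in direct products of groups. When we take a union of such products, a component that is not displayed is the identity.

**Lemma 2.3.** *In parts 1 and 2, let $(H,M)$ be a system, let $(G,K)$ be a resolvable system, and let $\varphi:H\to G$ be a homomorphism with $\varphi(M)=K$.*

1. *If $\varphi$ is injective on $M$, then $(H,M)$ is resolvable, of height at most that of $(G,K)$. This applies in particular to subgroups of $G$ containing $K$.*
2. *Suppose the fibres $M\cap\varphi^{-1}(t)$, $t\in K$, have equal cardinality, and each is resolvable in $\varphi^{-1}(C_G(t))$. Then $(H,M)$ is resolvable.*
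3. *A product of resolvable systems is resolvable.*
4. *An odd set is resolvable in any group in which it is normal.*
5. *Let $T$ be a group and let $s\in\mathrm{Sym}(I)$ satisfy $s^2=1$. At each fixed point of $s$, prescribe an element of $T$ of square 1. Let $M\subseteq T\wr\mathrm{Sym}(I)$ consist of all elements of square 1 above $s$ that have these components. Then $M$ is resolvable in its normalizer.*

*Proof.* Parts 1 and 2 follow by induction on the height of $K$. The case $|K|=1$ is immediate. Otherwise, let $H$ act through $\varphi$ on the set or board used for $K$. Then $M_{xy}$, respectively $M_e$, is the preimage in $M$ of $K_{xy}$, respectively $K_e$. These preimages have equal cardinality and are resolvable by induction. In part 2 we use part 1 to restrict the groups acting on the fibres.

Part 3 follows from parts 1 and 2.

For part 4, use the conjugation action on $O$. For each $x\in O$ the map $t\mapsto x^t$ from $O$ to $O$ is surjective, hence bijective. So $|O_{xy}|=1$ for all $x,y$.

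For part 5, we may assume $s\ne1$. Use the board with blocks $T\times\{i\}$, where $i^s\neq i$ and $T$ acts regularly on itself. Exactly one element of $M$ fixes each position. ∎

## 3. From resolvable systems to Bol loops

### Merging two stages

Let $(G,K)$ be a graded system with a uniform oriented board $\Delta$. For each edge $e$, let $U_e$ be an oriented board for $(G_e,K_e)$, of a size $m$ independent of $e$. Suppose $G$ acts on the disjoint union of the $U_e$, with $g$ taking $U_e^{\pm}$ to $U_{e^g}^{\pm\varepsilon(g)}$.

A *flag* is a pair $(e,f)$, where $e$ is an edge of $\Delta$ and $f$ is an edge of $U_e$. For $e=\{x,y\}$, let $Z_{xy}$ be the block of $U_e$ with the same sign as $x$. Then $g$ takes $Z_{xy}$ to $Z_{x^gy^g}$.

Fix a set $I$ with $|I|=m$ and a group $P\le\mathrm{Sym}(I)$. Suppose each $Z_{xy}$ is given a set of *admissible* bijections $I\to Z_{xy}$, forming one orbit under precomposition with $P$, and that $G$ preserves admissibility. One can always take $P=\mathrm{Sym}(I)$ and admit all bijections.

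The wreath product $\widehat G=P^\Delta\rtimes G$ acts on a disjoint union of copies $I_x$ of $I$, one for each $x\in\Delta$. Let $\widehat K$ be the set of all elements of order 2 above $K$. Let $\widehat\Delta$ be the set of triples $(x,u,p)$ in which

* $x\in\Delta$ and $u\in I_x$;
* $p=(p_y)$ is a family of admissible bijections $p_y:I_y\to Z_{yx}$, one for each $y$ in the block opposite to $x$.

The group $\widehat G$ acts on the sets $I_x$ and, through $G$, on the sets $Z_{yx}$. It therefore acts on $\widehat\Delta$, which is an oriented board for $(\widehat G,\widehat K)$. The projection $\widehat\Delta\to\Delta$ is equivariant, and its fibres have equal cardinality.

**Lemma 3.1.** *Assign to the edge $\hat e=\{(x,u,p),(y,v,q)\}$ of $\widehat\Delta$ the flag*
$$\theta(\hat e)=\big(\{x,y\},\ \{q_x(u),\,p_y(v)\}\big).$$
*Then $\theta$ is equivariant. The projection $\widehat G\to G$ induces an isomorphism $\widehat G_{\hat e}\to G_{\theta(\hat e)}$ taking $\widehat K_{\hat e}$ onto $K_{\theta(\hat e)}$.*

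*Proof.* Equivariance is immediate from the definitions.

Fix a flag. An edge above it is determined by $(p,q)$, and $(p,q)$ may be chosen arbitrarily, since $u$ and $v$ are then forced. Now $(p,q)$ consists of exactly one admissible bijection with domain $I_w$ for every $w\in\Delta$. Hence $P^\Delta$ acts regularly on each fibre of $\theta$.

It follows that each element of $G_{\theta(\hat e)}$ has exactly one lift fixing $\hat e$. This gives the isomorphism. An involution in $K_{\theta(\hat e)}$ corresponds under it to an involution, which lies in $\widehat K$. ∎

### The lifting theorem

**Theorem 3.2.** *Let $(G,K)$ be a graded system with a uniform oriented board $\Delta$ such that every $(G_e,K_e)$ is resolvable. Let $\Delta_0\subseteq\Delta$ be closed. Then there is a finite Bol loop $X$ with a subloop $Y$ such that*
$$|X|/|Y|=|\Delta|/|\Delta_0|.$$

*Proof.* A *strategy* is a finite rooted tree with a $G$-action and the following structure.

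* Each internal node $v$ carries a uniform board $U_v$ for $(G_v,K_v)$, and the children of $v$ are its positions.
* $G$ acts on the disjoint union of these boards, preserving their partitions and inducing its action on the tree.
* The root carries $\Delta$, and $|K_v|=1$ at each leaf.

A strategy exists. Indeed, in a graded system a step of type (a) can be replaced by the board $\Gamma\times\{\pm\}$. For the position $e=\{(x,+),(y,-)\}$ we have $K_e=K_{xy}$ and $G_e\le G_{\{x,y\}}$, so Lemma 2.3(1) applies. We can thus build the tree level by level. At one node $v$ in each $G$-orbit with $|K_v|>1$, choose a board that reduces the height. The induced $G$-set $U_v\times_{G_v}G$ supplies the boards for the whole orbit.

We modify the system and the strategy in three steps. Each new system maps to the old one. In Steps 1 and 2 the root board is unchanged, so $\Delta_0$ remains closed.

**Step 1: equalizing the boards.** By appending copies of the two-point board $\{\pm\}$, arrange that all leaves have the same depth $d\ge2$. Let $n$ be the size of $\Delta$, and let $m$ be a common multiple of the sizes $m_v$ of the other boards.

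The product of the sizes along any branch is $|K|$. Hence
$$r=\prod_v (m/m_v)=nm^{d-1}/|K|,$$
where $v$ runs over the internal non-root nodes of a branch, is an integer independent of the branch. Write $r=r_1\cdots r_k$ as a product of primes. Replace $K$ by $K\times E_{r_1}\times\dots\times E_{r_k}$, enlarging $G$ accordingly.

At an internal non-root node $v$, adjoin to $U_v$ the boards $(\mathbb Z/r_i)\times\{\pm\}$ for a set of indices $i$, not yet used on the branch, with $\prod r_i=m/m_v$. Always take the least available indices for each prime, so that the rule is equivariant.

A position of the enlarged board selects a child of $v$ and one element of each of these $E_{r_i}$. Every index is used exactly once on each branch. We thus obtain a strategy in which all non-root boards have size $m$. By adjoining further copies of $\{\pm\}$, we may assume that they also have the same number of blocks.

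**Step 2: orienting the boards.** For a non-root node $v$, define a $G_v$-set $J_v$ as follows.

* If $v$ is internal, $J_v$ is the set of blocks of $U_v$.
* If $v$ is a leaf with $K_v=\{t\}$, then $J_v$ is the set of all nodes of the tree moved by $t$.

In both cases all elements of $K_v$ induce the same fixed-point-free involution on $J_v$. Call its orbits, tagged with $v$, the *pairs at $v$*. Let $\mathcal P$ be the $G$-set of all pairs.

Every $t\in K$ fixes exactly $nm^{j-1}$ nodes of depth $j\ge1$. So $|J_v|$ depends only on the depth of $v$. Moreover, $t$ fixes a pair at $v$ if and only if it fixes $v$. Hence the number $b$ of orbits of $\langle t\rangle$ on $\mathcal P$ is independent of $t\in K$.

An *orientation* of a pair $\pi$ is a bijection $\pi\to\{\pm\}$. The group $G$ permutes orientations, acting on signs through $\varepsilon$. If $t\in K$ fixes $\pi$, then it interchanges the two members of $\pi$ and also the two signs. So it fixes both orientations of $\pi$.

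For each pair $\pi$, take a complete bipartite graph $Q_\pi$ with sides $Q_\pi^+,Q_\pi^-$ of two vertices each. Label its two perfect matchings by the two orientations of $\pi$. Given two such graphs, any bijection between their sides together with any bijection between their matchings is induced by exactly two isomorphisms. These two isomorphisms differ at every vertex.

Let $G^*$ be the group of all $(g,\gamma)$, where $g\in G$ and $\gamma$ is an automorphism of $\bigsqcup Q_\pi$ that acts on pairs, signs and orientations as $g$ does. Let $K^*$ be the set of all elements of order 2 above $K$.

The lifts of $t\in K$ to $K^*$ are described by $b$ independent binary *choices*. For each orbit $\{\pi,\pi^t\}$, we choose one of the two permitted isomorphisms $Q_\pi\to Q_{\pi^t}$. If $\pi\ne\pi^t$, the map back is its inverse. If $\pi=\pi^t$, the two options are the involutions given by the two matchings. In either case:

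> $(*)$ Given $a\in Q_\pi^+$ and $a'\in Q_{\pi^t}^-$, exactly one of the two options sends $a$ to $a'$.

We now describe a strategy for $(G^*,K^*)$. Start with $\Delta$. On reaching a non-root node $v$ of the old tree, first use the oriented board with blocks
$$\prod_{\pi\text{ at }v}Q_\pi^+\qquad\text{and}\qquad\prod_{\pi\text{ at }v}Q_\pi^-.$$
By $(*)$, an edge of this board prescribes the choices at the pairs at $v$ and imposes no other condition. It also selects a matching in each $Q_\pi$, and hence orients every pair at $v$. This gives a partition $J_v=J_v^+\sqcup J_v^-$, whose parts are permuted according to $\varepsilon$ by the stabilizer of the edge.

If $v$ is internal, next use the oriented board whose two blocks are the Cartesian products of the members of $J_v^+$ and of $J_v^-$. Its edges are the positions of $U_v$, so we reach a child of $v$.

If $v$ is a leaf with $K_v=\{t\}$, let $\mathcal P^\pm$ consist of the pairs at nodes in $J_v^\pm$, together with the pairs at the $t$-fixed nodes that are not on the branch to $v$. Then $\mathcal P^+$ is a set of representatives for the orbits whose choices are still open, and $\mathcal P^-=(\mathcal P^+)^t$. Finish with the oriented board with blocks
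$$\prod_{\pi\in\mathcal P^+}Q_\pi^+\qquad\text{and}\qquad\prod_{\pi\in\mathcal P^-}Q_\pi^-.$$
It is sharp by $(*)$.

At each stage, the surviving elements are all the lifts of the elements of some $K_v$, subject to a fixed number of prescribed choices. So all these boards are uniform. The rules are $G^*$-equivariant. We have therefore obtained a strategy in which all boards are oriented, all leaves have the same depth, and the size of a board depends only on its depth.

**Step 3: reducing the depth.** Rename this system $(G,K)$. Apply the merging construction to the root board and the boards at depth 1, with $P=\mathrm{Sym}(I)$. The flags are the nodes of depth 2.

Below each edge $\hat e$ of $\widehat\Delta$, attach a copy of the subtree below $\theta(\hat e)$. By Lemma 3.1, this is a strategy for $(\widehat G,\widehat K)$ with root board $\widehat\Delta$. It has the properties listed at the end of Step 2, and its depth is smaller by one. The preimage of $\Delta_0$ is closed and occupies the same proportion of $\widehat\Delta$ as $\Delta_0$ does of $\Delta$.

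Repeat until the depth is 1. The root board is then sharp, and Lemma 2.1 completes the proof. ∎

## 4. Completing a normal subset

For a set $K$ of elements of square 1, let $\lambda(K)$ be the least common multiple of the cardinalities of the odd sets contained in $K$. This is an odd number, and $\lambda(K')\mid\lambda(K)$ whenever $K'\subseteq K$.

**Lemma 4.1.**

1. *If $K$ is a union of normal subsets $K_i$, then $\lambda(K)=\operatorname{lcm}_i\lambda(K_i)$.*
2. *For a homomorphism $\varphi$, the number $\lambda(K)$ divides $\lambda(\varphi(K))\cdot\operatorname{lcm}_t\lambda(K\cap\varphi^{-1}(t))$. In particular, $\lambda(K\times K')\mid\lambda(K)\lambda(K')$.*
3. *$\lambda(E_n)$ divides $n$.*
4. *Let $\Sigma(T)=\{(g,g^{-1})\sigma:g\in T\}\subseteq T\wr\langle\sigma\rangle$, where $\sigma$ interchanges two copies of $T$. Then $\lambda(\Sigma(T))$ divides $|T|$.*

*Proof.* Let $O$ be an odd set. Part 1 holds because $O$ is a conjugacy class of $\langle O\rangle$.

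For part 2, the image $\varphi(O)$ and the fibres of $O\to\varphi(O)$ are odd sets, and $\langle O\rangle$ permutes the fibres transitively.

For part 3, an odd set in $E_n$ is a singleton or the set of reflections of a dihedral subgroup.

For part 4, we may conjugate so that $\sigma\in O$. Put $H=\langle O\rangle\cap(T\times T)$. Let $T_1$ be the second projection of $H$, and let $T_0=\{g:(g,1)\in H\}$. Then $|H|=|T_1||T_0|$. Since $\sigma$ normalizes $H$, the centralizer $C_H(\sigma)$ contains $\{(g,g):g\in T_0\}$. So $|O|=|H:C_H(\sigma)|$ divides $|T_1|$. ∎

For $\ell\in\{3,5,7,11\}$, the number $q=4\ell-1\in\{11,19,27,43\}$ is a prime power. Dickson's classification [H, II.8.27] gives the following for these $q$. A subgroup of $\mathrm{PSL}_2(q)$ of even order is cyclic, dihedral of order dividing $q\pm1$, isomorphic to $A_4$, $S_4$ or $A_5$, or the whole group.

Let $F_q$ be the set of involutions of $\mathrm{PSL}_2(q)$, and put
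$$K_q=(F_q\times\{1\})\ \cup\ (\{1\}\times E_{(q-1)/2}).$$

**Lemma 4.2.** *The system $K_q$ is resolvable, $|K_q|=4\ell\cdot\frac{q-1}2$, and $\lambda(K_q)$ divides $\ell\cdot\frac{q-1}2$.*

*Proof.* Use the 2-transitive action on the $q+1$ points of the projective line. Point stabilizers have odd order, so $(K_q)_{xx}=\{1\}\times E_{(q-1)/2}$.

For $x\neq y$, the stabilizer of $\{x,y\}$ in $\mathrm{PSL}_2(q)$ is dihedral of order $q-1$, and $(K_q)_{xy}$ consists of its reflections. Thus every $(K_q)_{xy}$ is an odd set of cardinality $(q-1)/2$. This proves the first two assertions.

An odd set $O\subseteq F_q$ is a generating conjugacy class of $\langle O\rangle$ in which no two distinct elements commute. By Dickson's list, either $|O|=1$ or $\langle O\rangle$ is dihedral of order $2|O|$. So $|O|$ divides $(q-1)/2$ or $\ell$. ∎

**Proposition 4.3.** *Let $(G,K)$ be resolvable, and suppose all prime divisors of $|K|$ are at most 11. Let $A\subseteq K$ be a nonempty normal subset, and let $p$ be an odd prime such that $p\lambda(A)$ divides $|K|$.*

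*Then there are resolvable systems $(\widetilde G,\widetilde K)$ and $(\widetilde G,A')$, and a homomorphism $\widetilde G\to G$ mapping $\widetilde K$ onto $K$ with fibres of a common cardinality $\kappa$. Writing $\widetilde B$ for the preimage in $\widetilde K$ of a subset $B\subseteq K$, they satisfy:*

1. *$\lambda(\widetilde B)$ divides $\kappa\lambda(B)$ for every $B\subseteq K$.*
2. *$\widetilde A\subseteq A'$, and $p|A'|=N|\widetilde K|$, where $N\ge2$ is a power of 2.*
3. *$\lambda(A')$ divides $|A'|$.*
4. *If $7\nmid|K|$, then all prime divisors of $\kappa$ are at most 7.*

*Proof.* Let $L=\ell_1\cdots\ell_k$ be the odd part of $|K|/p$, written as a product of primes. Then $\lambda(A)\mid L$.

**Auxiliary systems.** Put $q_i=4\ell_i-1$ and $S=\prod_iE_{(q_i-1)/2}$. Let $J$ be the direct product over $i$ of the groups of the systems $K_{q_i}\times E_4$.

For each divisor $d$ of $L$, choose a set $I_d$ of indices with $\prod_{i\in I_d}\ell_i=d$, and define
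$$S_d=\prod_{i\in I_d}K_{q_i}\times\prod_{i\notin I_d}\big(E_{(q_i-1)/2}\times E_4\big)\subseteq J.$$
Here $E_{(q_i-1)/2}$ always means the subset of $K_{q_i}$. By Lemmas 2.3, 4.1 and 4.2, each $S_d$ is resolvable, and
$$S\subseteq S_d,\qquad |S_d|=4^kd|S|,\qquad \lambda(S_d)\text{ divides }d|S|.\tag{1}$$

**The cover.** Put $h=|K|$ and $V=\mathbb F_2^K\oplus\mathbb F_2^h$. The group $G$ permutes the basis $(e_s)_{s\in K}$ of the first summand by conjugation, and acts trivially on the second. Write $(g,b)\in V\rtimes G$ for the element acting on $V$ by $x\mapsto x^g+b$.

For $t\in K$, put $[V,t]=\{v+v^t:v\in V\}$. Let $B_t$ be the span of the first $h-\dim[V,t]$ basis vectors of $\mathbb F_2^h$, and put $V_t=[V,t]\oplus B_t$. Then $|V_t|=2^h$, and $t$ fixes $e_t+V_t$ pointwise. Consequently
$$R=\{(t,b):t\in K,\ b\in e_t+V_t\}$$
is a normal subset of $V\rtimes G$ whose elements have square 1.

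Let $\widetilde G$ be the direct product of $V\rtimes G$, the group $J$, and the groups of the systems $E_d$ for all $d\mid L$. Put
$$\widetilde K=R\times S,\qquad \kappa=2^h|S|.$$

The fibre of $R$ above $t$ is the product of $B_t$ and a set as in Lemma 2.3(5), with $T=\mathbb F_2$ and $I=K$. The set $B_t$ is resolvable in $\mathbb F_2^h$, by projecting onto $B_t$. Hence $\widetilde K$ is resolvable by Lemma 2.3.

The product of two elements in one fibre of $R$ lies in $V$. So the odd sets in such a fibre are singletons, and assertion 1 follows from Lemma 4.1. Assertion 4 holds because $(q-1)/2=5,9,21$ for $\ell=3,5,11$.

**The completion.** For $a\in V$, put
$$O_a=\{t\in A:a\in e_t+V_t\}.$$
We claim that $O_a$ is empty or an odd set.

Every $t\in O_a$ fixes $a$, and so normalizes $O_a$. Suppose distinct $s,t\in O_a$ commute. The $e_s$-coordinate of $a$ is 1, because $a\in e_s+V_s$. It is also 0, because $a\in e_t+V_t$ and $t$ fixes $e_s$. So distinct elements of $O_a$ do not commute. If $st$ had even order $2j$, then $s$ and $s(st)^j$ would be distinct commuting elements of $O_a$. This proves the claim.

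Thus $o(a)=|O_a|$ is zero or a divisor of $L$. Define
$$\Phi_0=S_L,\qquad \Phi_o=(S_{L/o}\setminus S)\times E_o\quad\text{for }o\mid L,$$
and
$$A'=\widetilde A\ \cup\ \bigcup_{a\in V}\{(1,a)\}\times\Phi_{o(a)}.$$
This is a normal subset of $\widetilde G$, since $o(a^g)=o(a)$.

Let $\widetilde G$ act on $V$. Fix $x,y\in V$, and put $a=x+y$ and $o=o(a)$. An element $(t,b)$ takes $x$ to $y$ exactly when $b=x^t+y$. This vector lies in $e_t+V_t$ exactly when $a$ does. So the elements of $R$ above $A$ that take $x$ to $y$ form the set
$$O=\{(t,x^t+y):t\in O_a\}.$$

If $o=0$, then $A'_{xy}$ projects bijectively onto $S_L$.

If $o>0$, then $O$ is an odd set. Indeed, a product of two of its elements fixes $x$, and the stabilizer of $x$ in $V\rtimes G$ embeds in $G$. In this case
$$A'_{xy}=(O\times S)\ \cup\ \big(\{(1,a)\}\times(S_{L/o}\setminus S)\times E_o\big).$$
This projects onto $S_{L/o}$, and every fibre is an odd set of cardinality $o$.

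In both cases $A'_{xy}$ is resolvable of cardinality $4^kL|S|$. Hence $A'$ is resolvable, and
$$|A'|=|V|\cdot4^kL|S|=2^h4^kL\kappa.$$
Since $pL$ is the odd part of $|K|$ and $2^h>|K|$, assertion 2 follows.

Finally, $\lambda(\widetilde A)$ and all the $\lambda(\Phi_o)$ divide $L|S|$, by assertion 1 and (1). Assertion 3 now follows from Lemma 4.1. ∎

## 5. Resolvable sets whose sizes do not divide

In this section $T=\mathrm{PSL}_2(11)$, $F=F_{11}$ and $\Sigma=\Sigma(T)$. Thus
$$|T|=660,\qquad |F|=55,\qquad |K_{11}|=60,\qquad \lambda(F)\mid15,\qquad \lambda(\Sigma)\mid165.$$

We first construct a resolvable set with two parts, one having a factor 11 to spare and the other a factor 3.

**Lemma 5.1.** *There is a resolvable set $Z_0$, the disjoint union of normal subsets $A_0$ and $B_0$, such that $|Z_0|$ has odd part $165^6$, and both $11\lambda(A_0)$ and $3\lambda(B_0)$ divide $|Z_0|$.*

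*Proof.* Let $D$ be the dihedral group of order 22 acting on $\mathbb Z/11$, and consider $T\wr D=T^{11}\rtimes D$. Each reflection has one fixed point and five 2-cycles.

Among the involutions of $T\wr D$ above reflections, let $A_0$ be the set of those whose component at the fixed point lies in $F$. Let $B_1$ be the set of those whose component there is 1. Put
$$B_0=B_1\times E_5,\qquad Z_0=A_0\cup B_0.$$

The set $Z_0$ projects onto $E_{11}\subseteq D$. Each fibre projects onto $K_{11}$, by taking the component at the fixed point and the component in the group of $E_5$. The fibres of this second projection are as in Lemma 2.3(5). Hence $Z_0$ is resolvable, and $|Z_0|=11\cdot60\cdot660^5$, whose odd part is $165^6$.

By Lemma 4.1, $\lambda(B_0)$ divides $11\cdot165^5\cdot5=165^6/3$.

Now let $O\subseteq A_0$ be an odd set, and let $O_0$ be a nonempty fibre of its projection to $D$. Then $O_0$ is an odd set in a copy of $F\times\Sigma^5$. So $|O_0|$ divides $15\cdot165^5=165^6/11$.

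If $O=O_0$, we are done. Otherwise $O$ projects onto $E_{11}$ and $|O|=11|O_0|$. It then suffices to show that $11\nmid|O_0|$.

Suppose that 11 divides $|O_0|$. Choose $t\in O_0$ and put $H=\langle O\rangle\cap T^{11}$. Since $\langle O_0\rangle\le H\langle t\rangle$, the prime 11 divides $|H|$. Since $\langle O\rangle$ is transitive on the coordinates, 11 divides the order of every coordinate projection of $H$.

Let $H_0$ be the projection at the coordinate fixed by $t$, and let $f\in F$ be the component of $t$ there. Then $f$ normalizes $H_0$, so 22 divides $|H_0\langle f\rangle|$. No proper subgroup of $T$ has order divisible by 22, and $T$ is simple. Thus $H_0=T$.

The involution $f$ commutes with a different conjugate of itself in $T$. We can therefore choose $g\in H$ such that the element $t\,t^g\in T^{11}$ has a component of order 2. But $t^g\in O$, so $t\,t^g$ has odd order. This is a contradiction. ∎

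Apply Proposition 4.3 to $A_0\subseteq Z_0$ with $p=11$. We obtain a group $G_1$, resolvable subsets $Z$ and $A'$ of $G_1$, and a partition $Z=A\sqcup B$ into normal subsets, such that
$$A\subseteq A',\qquad 11|A'|=N|Z|,\tag{2}$$
where $N\geq 2$ is a power of 2. Moreover,
$$11\lambda(A)\text{ and }3\lambda(B)\text{ divide }|Z|,\qquad \lambda(A')\text{ divides }|A'|.\tag{3}$$
All prime divisors of $|Z|$ are at most 11.

The next construction exchanges the spare factor 11 for a spare factor 3.

**Lemma 5.2.** *There is a resolvable set $W_0$ such that $3\lambda(W_0)$ divides $|W_0|$ and all prime divisors of $|W_0|$ are at most 11.*

*Proof.* Let $\Gamma$ be the projective line over $\mathbb F_{11}$. Let $G_2$ be the direct product of $T\wr\langle\sigma\rangle$ and the groups of $E_5$ and $E_{25}$. It acts on $\Gamma^2$ through the product action of its first factor. It has the following pairwise disjoint normal subsets:
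$$M_0=\{1\}\times E_{25},\qquad M_1=\big((F\times1)\cup(1\times F)\big)\times E_5,$$
$$M_2=F\times F,\qquad M_*=\Sigma\times E_5.$$

Let $x,y\in\Gamma^2$ differ in exactly $j$ coordinates. The table gives the number of elements of each set that take $x$ to $y$, and a bound for $\lambda$ from Lemma 4.1.

| Set | $j=0$ | $j=1$ | $j=2$ | $\lambda$ divides |
|---|---|---|---|---|
| $M_0$ | 25 | 0 | 0 | 25 |
| $M_1$ | 0 | 25 | 0 | 75 |
| $M_2$ | 0 | 0 | 25 | 225 |
| $M_*$ | 275 | 0 | 25 | 825 |

The first three rows follow from the proof of Lemma 4.2. For the last row, $(g,g^{-1})\sigma$ takes $x$ to $y$ exactly when $x_1^g=y_2$ and $y_1^g=x_2$. There are $55$, $0$ and $5$ such $g$ for $j=0,1,2$ respectively.

Every nonempty set $(M_i)_{xy}$ is an odd set. Indeed, the first component of a product of two of its elements lies in $T\times T$ and fixes $x$, and point stabilizers in $T$ have odd order. The other components also have odd order.

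Let $C=E_N$, written additively. For a word $w\in\{0,1,2,*\}^C$, put $M_w=\prod_{i\in C}M_{w_i}\subseteq G_2^C$. Let $\mathbf 2$ be the constant word with entries 2. Let $w(i,j)$ be obtained from it by changing the $i$th entry to $j$.

In the direct product of $G_2^C$, $G_1$, $C$ and the group of $E_{11}$, let $W_0$ be the disjoint union of the following normal subsets:

* **(I)** $M_{\mathbf 2}\times B\times C$;
* **(II)** $M_{w(i,*)}\times A\times\{i\}$, for $i\in C$;
* **(III)** $M_{w(i,0)}\times(A'\setminus A)\times\{0\}\times E_{11}$, for $i\in C$;
* **(IV)** $M_w\times Z\times C$, for every $w\in\{0,1,2\}^C$ other than $\mathbf 2$ and the words $w(i,0)$.

Use the action on $(\Gamma^2)^C$. For two points $x,y$, let $w\in\{0,1,2\}^C$ record the value of $j$ in each factor. There are three cases.

* If $w=\mathbf 2$, only (I) and (II) contribute to $(W_0)_{xy}$. This set projects onto $Z\times C$, and the fibres are odd sets of cardinality $25^N$.
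* If $w=w(i,0)$, only the $i$th sets in (II) and (III) contribute. Then $(W_0)_{xy}$ projects onto $A'$, and the fibres are odd sets of cardinality $275\cdot25^{N-1}=11\cdot25^N$.
* Otherwise only one set in (IV) contributes. Then $(W_0)_{xy}$ projects onto $Z\times C$, and the fibres are odd sets of cardinality $25^N$.

By (2) and Lemma 2.3, in every case $(W_0)_{xy}$ is resolvable of cardinality $25^NN|Z|$. Hence $W_0$ is resolvable, and
$$|W_0|=144^N\cdot25^N\cdot N|Z|=16^NN\mu,\qquad\text{where }\mu=225^N|Z|.$$

By the table, (2) and (3), the value of $\lambda$ on a set of each type divides the following number:
$$\begin{aligned}
\text{(I)}\quad&225^N\cdot|Z|/3=\mu/3,\\
\text{(II)}\quad&825\cdot225^{N-1}\cdot|Z|/11=\mu/3,\\
\text{(III)}\quad&25\cdot225^{N-1}\cdot|A'|\cdot11=N\mu/9,\\
\text{(IV)}\quad&75\cdot225^{N-1}\cdot|Z|=\mu/3.
\end{aligned}$$
For (IV) we used that $w$ has an entry 0 or 1. By Lemma 4.1(1), $\lambda(W_0)$ divides $N\mu/3$. So $3\lambda(W_0)$ divides $|W_0|$. ∎

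Applying Proposition 4.3 with $A=K=W_0$ and $p=3$ gives the following.

**Proposition 5.3.** *There are resolvable systems $(H,W)$ and $(H,W')$ such that*
$$W\subseteq W'\qquad\text{and}\qquad 3|W'|=c|W|,$$
*where $c$ is a power of 2.* ∎

## 6. Proof of Theorem A

Take $H,W,W',c$ from Proposition 5.3. Let $C=E_c$, written additively.

**The system.** Let $V=\mathbb F_4^2$. For $\alpha\in\mathbb F_4^\times$, define
$$t_\alpha:(u,v)\mapsto(\alpha v,\alpha^{-1}u).$$
These three involutions form an odd set and generate a group $D\cong S_3$. We have $[V,t_\alpha]=\{(\alpha v,v):v\in\mathbb F_4\}$.

Let $R\subseteq V\rtimes D$ be the normal set of all maps $x\mapsto x^{t_\alpha}+b$ with $b\in[V,t_\alpha]$. Call a vector *mixed* if both its coordinates are nonzero, and *axial* if exactly one is. Then:

* if $x=y$, the set $R_{xy}$ is an odd set of cardinality 3;
* if $x+y$ is mixed, $R_{xy}$ has one element;
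* if $x+y$ is axial, $R_{xy}$ is empty.

Put
$$G=(V\rtimes D)\times H\times S_3\times C\times C\times\langle\tau\rangle.$$
Here $S_3$ is the group of $E_3$, and $\tau$ has order 2. Grade $G$ by its last factor. Let $c_1,c_2:G\to C$ be the projections onto the two copies of $C$.

Identify $a\in V$ with translation by $a$. Let $K$ be $\tau$ times the union of the following sets:
$$\begin{aligned}
&R\times W\times\{1\}\times\{0\}\times C,\\
&\{0\}\times(W'\setminus W)\times E_3\times\{0\}\times C,\\
&\{a\}\times W\times\{1\}\times(C\setminus\{0\})\times C&&(a\text{ mixed}),\\
&\{a\}\times W\times\{1\}\times C\times C&&(a\text{ axial}).
\end{aligned}$$
Then $(G,K)$ is a graded system, and $\Delta=V\times\{\pm\}$ is an oriented board of size 16.

For the edge $e=\{(x,+),(y,-)\}$, we have $|K_e|=c^2|W|$ if $x\ne y$, and $|K_e|=3c|W'|=c^2|W|$ if $x=y$. So $\Delta$ is uniform.

**One merging step.** For this edge put $i(e)=1$ if $x\neq y$, and $i(e)=2$ if $x=y$. The function $i$ is $G$-invariant. Let $U_e=C\times\{\pm\}$, and let $G$ act on the union of these boards by
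$$(e,z,\pm)^g=\big(e^g,\ z+c_{i(e)}(g),\ \pm\varepsilon(g)\big).$$
The elements of $K$ fixing the flag $(e,\{(z,+),(z',-)\})$ are those $t\in K_e$ with $c_{i(e)}(t)=z+z'$.

If $x\ne y$, this set projects bijectively onto $W\times C$, using $c_2$. If $x=y$, it projects onto $W'$, and the fibres are odd sets of cardinality 3. In both cases it is resolvable, of cardinality $c|W|=3|W'|$.

Apply the merging construction with $I=C$ and with $P$ the group of translations of $C$. Identify every $Z_{xy}$ with $C$, and take the translations as the admissible bijections. By Lemma 3.1, $\widehat\Delta$ is a uniform oriented board for $(\widehat G,\widehat K)$, and all its edge systems are resolvable. We have
$$|\widehat\Delta|=32\cdot c\cdot c^{16}=32c^{17}.$$

**The closed subset.** Put
$$\Delta_0=\{((u,0),+):u\neq0\}\ \cup\ \{((0,v),-):v\ne0\}.$$
Let $\widehat\Delta_0$ consist of the triples $(x,0,p)$ such that $x\in\Delta_0$ and $p_y$ is the identity for each of the three points $y\in\Delta_0$ opposite to $x$. Then
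$$|\widehat\Delta_0|=6c^{13}.$$

We claim that $\widehat\Delta_0$ is closed. Suppose $\hat t\in\widehat K$ fixes an edge $\{(x,0,p),(y,0,q)\}$ contained in it, where $x=((u,0),+)$ and $y=((0,v),-)$. Let $t\in K$ be the image of $\hat t$.

The flag of this edge has $z=z'=0$, and the vector $(u,v)$ is mixed. Hence $c_1(t)=0$, so the affine component of $t$ lies in $R$. The unique element of $R$ taking $(u,0)$ to $(0,v)$ is $t_{u/v}$. Therefore $t$ preserves $\Delta_0$. Since $c_1(t)=0$, it also preserves the $C$-coordinate on every board $U_e$ with $e\subseteq\Delta_0$.

For $w\in\Delta$, the element $\hat t$ maps $I_w$ to $I_{w^t}$ by a translation $n_w$. It interchanges the families $p$ and $q$. All members of these families indexed by points of $\Delta_0$ are identity maps. Hence $n_w=0$ for every $w\in\Delta_0$. It follows that $\hat t$ preserves the conditions defining $\widehat\Delta_0$. This proves the claim.

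Theorem 3.2 now gives a finite Bol loop $X$ and a subloop $Y$ with
$$\frac{|X|}{|Y|}=\frac{32c^{17}}{6c^{13}}=\frac{16c^4}{3}.$$
Since $c$ is a power of 2, this proves Theorem A. ∎
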